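\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\se}{\operatorname{se}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A SUBQUADRATIC BOUND]{A Subquadratic Bound for Forcing\\ Large Standard Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06A07, 05C35, 05C55}
\keywords{Poset, dimension, standard example, bipartite Ramsey number}

\begin{abstract}
Bir\'o, Hamburger, P\'or and Trotter proved that a poset with at most $2n+1$
points and dimension at least $n-c$ contains a standard example of dimension
$n-f(c)$, where $f(c)=O(c^2)$. We improve this to $f(c)=O(c^2/\log^2c)$, with
no restriction on $n$. We also show that $f(c)\ge b(2,c+1)-2c-2$, where
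$b(2,t)$ is the bipartite Ramsey number of $K_{2,2}$ versus $K_{t,t}$. Our
upper bound has the same order as the best known upper bound on $b(2,t)$, due
to Caro and Rousseau, so it cannot be lowered further without improving
theirs. The exponent of $f$ remains undetermined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph on $n$ vertices with chromatic number at least $n-c$ has a clique on
$n-2c$ vertices. The reason is that two non-adjacent vertices can share a
color, and the savings from disjoint pairs add up. For posets, dimension takes
the place of chromatic number and standard examples take the place of cliques.
Here savings do not simply add up, and the corresponding error term is
superlinear in $c$. Our subject is its rate of growth.

\subsection{Posets and Dimension}

All posets are finite and non-empty, and logarithms are natural. The
\textit{dimension} $\dim(P)$ of a poset $P$ is the least number of linear
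extensions whose intersection is $P$~\cite{DM}. For $d\ge2$, the
\textit{standard example} $S_d$ has minimal elements $a_1,\dots,a_d$ and
maximal elements $b_1,\dots,b_d$, with $a_i<b_j$ exactly when $i\ne j$. Its
dimension is $d$. We write $\se(P)$ for the largest $d$ such that $P$ has a
subposet isomorphic to $S_d$, and set $\se(P)=1$ if there is none.

Hiraguchi~\cite{Hi} showed that $\dim(P)\le n$ when $|P|\le2n+1$ and $n\ge2$.
For $n\ge4$, equality forces $P$ to contain $S_n$, by results of Bogart and
Trotter~\cite{BT} and Kimble~\cite{Ki}. For a positive integer $c$, let $f(c)$
be the least integer such that, for every $n$ and every poset $P$,
\[
|P|\le 2n+1\ \text{ and }\ \dim(P)\ge n-c
\quad\Longrightarrow\quad \se(P)\ge n-f(c).
\]
Earlier papers require $n$ to be large in terms of $c$. Our results hold under
either convention.

Bir\'o, Hamburger, P\'or and Trotter~\cite{BHPT} proved that $f(c)=O(c^2)$,
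and they used projective planes to show that $f(c)=\Omega(c^{4/3})$. Together
with Kierstead and Wang~\cite{BHKPTW}, they later raised the lower bound to
$c^{3/2-o(1)}$ by means of random bipartite posets. To our knowledge, the
quadratic upper bound has not been improved. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that for all integers $c\ge2$ and
$n\ge1$, every poset $P$ with $|P|\le2n+1$ and $\dim(P)\ge n-c$ satisfies
\[
\se(P)\ge n-\frac{Kc^2}{\log^2c}.
\]
\end{theorem}

A companion problem asks for the largest dimension of an $n$-point poset
excluding one fixed standard example. Hodor, Micek and Trotter~\cite{HMT}
recently proved that it is $O(n^\alpha)$ for some $\alpha<1$ depending on the
excluded poset. That result concerns the other end of the range of $\se(P)$,
and we do not use it.

\subsection{Bipartite Ramsey Numbers}

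A \textit{hole of size $t$} in a bipartite graph is a pair of $t$-element
sets, one on each side, with no edge between them. The bipartite Ramsey number
$b(2,t)$ is the least $N$ such that every bipartite graph with $N$ vertices on
each side contains a $4$-cycle or a hole of size $t$. The best bounds we know
of are
\[
\Omega(t^{3/2}/\log t)\le b(2,t)\le O(t^2/\log^2t).
\]
The lower bound is due to Bal and Bennett~\cite{BB}, and the upper bound to
Caro and Rousseau~\cite{CR}. Our second result shows that the poset problem
contains this one.

\begin{theorem}\label{thm:ramsey}
For every $c\ge1$ and all sufficiently large $n$, there is a poset $P$ with
$|P|=2n$, $\dim(P)\ge n-c$ and $\se(P)\le n-b(2,c+1)+2c+2$. In particular,
\[
f(c)\ge b(2,c+1)-2c-2.
\]
\end{theorem}

Thus Theorem~\ref{thm:main} implies the Caro--Rousseau bound on $b(2,t)$, up
to the constant, and any improvement in its order of magnitude would improve
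that bound as well.

Section~\ref{sec:prelim} translates the problem into one about covering
bipartite graphs and proves the two lemmas that carry the argument.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Theorem~\ref{thm:ramsey} in Section~\ref{sec:ramsey}.
Section~\ref{sec:close} describes what remains open.

\section{Preliminary Material}\label{sec:prelim}

For a maximal antichain $A$ of $P$, let $D(A)$ be the set of points below some
element of $A$, and let $U(A)$ be the set of points above some element of $A$.
The empty set has width $0$. We need the following published inequalities.

\begin{theorem}\label{thm:known}
Let $P$ be a poset.
\begin{enumerate}
\item $\dim(P)\le\width(P)$.
\item If $|P|\ge2$ and $x\in P$, then $\dim(P)\le1+\dim(P-\{x\})$.
\item $\dim(P)\le\max\{2,1+\width(P-\Max(P))\}$.
\item If $D$ is a non-empty down set, then $\dim(P)\le\dim(D)+\width(P-D)$.
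\item Suppose $P$ is not an antichain, $A$ is a maximal antichain, and
$X=D(A)$ and $Y=U(A)$ are antichains with $|X|\le|Y|$. Then
\[
\dim(P)\le1+|Y|-|X|+\lceil4|X|/3\rceil.
\]
\end{enumerate}
\end{theorem}

In order, these come from~\cite{Di}, \cite{Hi}, \cite{Tr}, \cite{TW}
and~\cite{BHPT}. All five are stated in Section~2 of~\cite{BHPT}, the third in
dual form.

\subsection{Bipartite Posets and Chain Graphs}

Every graph below is bipartite, with sides $A$ and $B$ unless stated
otherwise, and $N(v)$ is the neighborhood of $v$. A \textit{chain graph} is a
bipartite graph in which the neighborhoods of the vertices on one side are
linearly ordered by inclusion. The same then holds on the other side. Let
$\ch(G)$ be the least number of chain subgraphs of $G$, not necessarily
induced, that cover its edges.

A \textit{bipartite poset} is the disjoint union of two antichains $A$ and
$B$, where no point of $B$ is below a point of $A$. Its \textit{graph} joins
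$a\in A$ to $b\in B$ when they are \textit{incomparable}. Every bipartite
graph arises in this way. The following translation is standard; see
Yannakakis~\cite{Ya}.

\begin{proposition}\label{pro:translate}
If $G$ is the graph of a bipartite poset $P$, then
\[
\ch(G)\le\dim(P)\le\ch(G)+2.
\]
For $d\ge2$, $P$ contains $S_d$ if and only if $G$ has an induced matching
with $d$ edges.
\end{proposition}

\begin{proof}
In a linear extension, the pairs $(a,b)\in A\times B$ with $a$ above $b$ form
a chain subgraph of $G$. This gives the first inequality.

Conversely, given a chain subgraph, list $A$ in increasing order of
neighborhoods. Insert each $b\in B$ just below its first neighbor, or at the
top if it has none. This is a linear extension in which $a$ is above $b$
exactly for the edges $ab$ of the subgraph. Two further extensions, with $A$
below $B$ and with opposite orders on each of $A$ and $B$, handle all other
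pairs. The last assertion is immediate from the definitions.
\end{proof}

Stars are chain graphs, so deleting a vertex lowers $\ch$ by at most one. We
use one other family of chain subgraphs. Let $a,x\in A$ and $b,y\in B$, where
$ab$, $ay$, $xb$ and $xy$ are all edges of $G$. We allow $x=a$ and we allow
$y=b$. Let $C(ab,xy)$ be the subgraph in which $u\in A$ has neighborhood
\[
\begin{cases}
N(a)&\text{if }u=a,\\
N(a)\cap N(x)&\text{if }u=x,\\
N(u)\cap\{b,y\}&\text{if }u\in N(b)-\{a,x\},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Since $\{b\}\subseteq\{b,y\}\subseteq N(a)\cap N(x)\subseteq N(a)$, this is a
chain graph. It contains every edge incident with $a$ or $b$. The
\textit{double star} $C(ab,ab)$ consists of just those edges. In particular,
\begin{equation}\label{eq:matching}
\ch(G)\le|M|\quad\text{for every maximal matching $M$ of $G$.}
\end{equation}

\subsection{Absorbable Pairs}

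Let $X\subseteq A$ and $Y\subseteq B$ with $|X|=|Y|=s$. We call $(X,Y)$ an
\textit{absorbable pair of size $s$} if there are a matching $M$ in
$G-(X\cup Y)$ and chain subgraphs $C_e$ of $G$, for $e\in M$, such that
\begin{enumerate}
\item $C_e$ contains every edge of $G$ incident with an end of $e$; and
\item every edge between $X$ and $Y$ belongs to some $C_e$.
\end{enumerate}
A hole is absorbable, with $M=\emptyset$. The device of letting the extension
attached to a matched pair reverse an additional pair also appears
in~\cite{BHPT}.

\begin{lemma}\label{lem:save}
Suppose $|A|=|B|=N$. If $G$ has an absorbable pair of size $s$ and no hole of
size $t$, then $\ch(G)\le N-s+t$.
\end{lemma}

\begin{proof}
Extend $M$ to a maximal matching $M'$ of $G-(X\cup Y)$. The unmatched vertices
of this graph form a hole of some size $w$, so $w<t$. Take the graphs $C_e$
for $e\in M$, the double stars of the edges in $M'-M$, and the stars at the
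$2w$ unmatched vertices. These $(N-s-w)+2w$ chain graphs cover $G$.
\end{proof}

A hole of size about $\sqrt N\log N$ in a $C_4$-free graph can be found by
choosing one side at random and taking its non-neighbors. The next lemma shows
that \textit{every} bipartite graph has an absorbable pair of that size.

\begin{lemma}\label{lem:absorb}
There is an integer $N_0\ge2$ such that every bipartite graph $G$ with
$|A|=|B|=N\ge N_0$ has an absorbable pair of size
\[
s=\left\lceil\frac{\sqrt N\log N}{400}\right\rceil.
\]
\end{lemma}

\begin{proof}
Throughout, $N$ is sufficiently large. Set $\Delta=N^{0.51}$, and call a
vertex \textit{heavy} if its degree exceeds $\Delta$.

\medskip
\noindent\textbf{Case 1.}\quad One side, say $B$, has at least $N/2$ heavy
vertices.

Form disjoint sets $A_1,\dots,A_s\subseteq A$ at random. Independently, each
vertex of $A$ joins $A_i$ with probability $1/(8s)$ for each $i$, and joins no
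set with probability $7/8$. By Markov's inequality, the union of these sets
has size at most $N/4$ with probability at least $1/2$. The probability that
some heavy vertex of $B$ has no neighbor in some $A_i$ is at most
$Ns\,e^{-\Delta/(8s)}=o(1)$. So we can fix the sets so that their union has
size at most $N/4$ and every heavy vertex of $B$ has a neighbor in each of
them.

Choose $X=\{x_1,\dots,x_s\}\subseteq A$ outside their union. We build $M$ by
considering the vertices of the union one at a time. When $a\in A_i$ is
considered, check whether $N(a)\cap N(x_i)$ contains a vertex $b$ that is not
yet matched. If so, add one such edge $ab$ to $M$ and set
$C_{ab}=C(ab,x_ib)$.

At the end, $|M|\le N/4$, so there is a set $Y$ of $s$ unmatched heavy
vertices of $B$. Let $x_iy$ be an edge with $y\in Y$, and choose a neighbor
$a\in A_i$ of $y$. When $a$ was considered, $y$ was an unmatched vertex of
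$N(a)\cap N(x_i)$. Hence $a$ was matched to some $b$, and $C_{ab}$ contains
$x_iy$. Thus $(X,Y)$ is absorbable.

\medskip
\noindent\textbf{Case 2.}\quad Each side has fewer than $N/2$ heavy vertices.

Choose sets $A_0\subseteq A$ and $B_0\subseteq B$, each consisting of
$\lceil N/2\rceil$ vertices that are not heavy. In the subgraph induced by
$A_0\cup B_0$, fix a maximal family of pairwise edge-disjoint $4$-cycles. Call
the edges of these cycles \textit{packed}, and let $H$ be the graph on
$A_0\cup B_0$ formed by the other edges. For a packed edge $e$, let $e^*$ be
the opposite edge of its cycle. Since $e\mapsto e^*$ is a bijection, any given
vertex is an end of $e^*$ for at most $\Delta$ packed edges $e$.

The graph $H$ has no $4$-cycle, so
\[
\sum_{y\in B_0}\binom{\deg_H(y)}2\le\binom{|A_0|}2\le\frac{N^2}8.
\]
A vertex with $\deg_H(y)>2\sqrt N$ contributes at least $N$ to this sum.
Therefore at least $N/4$ vertices of $B_0$ have degree at most $2\sqrt N$
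in $H$.

Set
\[
p=\frac{\log N}{100\sqrt N}\qquad\text{and}\qquad q=N^{-0.4}.
\]
Independently, put each vertex of $A_0$ into $X_0$ with probability $p$, and
each vertex of $B_0$ into $Y_0$ with probability $q$. Let $Y_1$ consist of the
vertices of $Y_0$ with no $H$-neighbor in $X_0$. Using $1-p\ge e^{-2p}$, we
obtain
\[
\mathbb E|Y_1|\ge\frac N4\,q\,(1-p)^{2\sqrt N}\ge\frac{N^{0.56}}4.
\]
Also $\mathbb E|X_0|\ge\sqrt N\log N/200$, so Chernoff's bound gives
$\mathbb P(|X_0|<s)=o(1/N)$.

A \textit{conflict} is either of the following:
\begin{enumerate}
\item a packed edge $e$ between $X_0$ and $Y_0$ such that $e^*$ has an end in
$X_0\cup Y_0$;
\item a pair of vertex-disjoint packed edges $e_1,e_2$ between $X_0$ and $Y_0$
such that $e_1^*$ and $e_2^*$ have a common end.
\end{enumerate}
There are at most $N\Delta$ candidates of the first kind and at most
$2N\Delta^2$ of the second. So the number $Z$ of conflicts satisfies
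\[
\mathbb EZ\le N\Delta\,pq(p+q)+2N\Delta^2p^2q^2=O(N^{0.22}\log^2N).
\]
It follows that the random variable
\[
|Y_1|-Z-N\cdot\mathbf 1_{\{|X_0|<s\}}
\]
has expectation at least $s$. Fix an outcome in which it is at least $s$. Then
$|X_0|\ge s$ and $|Y_1|-Z\ge s$.

For each conflict, choose one of its edges and delete the end of that edge in
$B$ from $Y_1$, if it is present. Let $Y$ consist of $s$ of the remaining
vertices, and let $X$ consist of $s$ vertices of $X_0$. Now every edge $e$
between $X$ and $Y$ is packed, and $e^*$ avoids $X\cup Y$. Moreover, two such
edges have a common end whenever their opposite edges do.

Let $F$ be a maximal set of edges between $X$ and $Y$ whose opposite edges are
pairwise vertex-disjoint. Set $M=\{e^*:e\in F\}$ and $C_{e^*}=C(e^*,e)$. The
edges of $F$ are covered. Let $x'y'$ be any other edge between $X$ and $Y$,
with opposite edge $a'b'$. By maximality, some $xy\in F$ has an opposite edge
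$ab$ with $a=a'$ or $b=b'$. Then $x=x'$ or $y=y'$. The cycles containing $xy$
and $x'y'$ are different, because $xy$ is the only edge of its cycle between
$X$ and $Y$. Hence these two cycles share no edge.

If $a=a'$, then $y\ne y'$, since otherwise both cycles contain $ay$. So $x=x'$
and $y'\in N(a)\cap N(x)$. If $b=b'$, then $x\ne x'$, since otherwise both
cycles contain $xb$. So $y=y'$ and $x'\in N(b)-\{a,x\}$. In either case,
$x'y'$ belongs to $C(ab,xy)$. Thus $(X,Y)$ is absorbable.
\end{proof}

\subsection{An Inequality for Induced Matchings}

Lemma~\ref{lem:save} is useful only when there are no large holes. We now show
that a minimal counterexample to the inequality we want has this property. Set
\[
\Phi(0)=0\qquad\text{and}\qquad\Phi(x)=\sqrt x\,(6+\log x)\quad\text{for }x\ge1.
\]
On $[1,\infty)$, the function $\Phi$ is increasing and $\Phi(x)/x^{2/3}$ is
non-increasing. Also, $\Phi(x)\le9\sqrt x\log(2x)$ there. With $N_0$ as in
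Lemma~\ref{lem:absorb}, set
\[
\gamma=\min\{1/46800,\ 1/\Phi(N_0)\}.
\]

\begin{lemma}\label{lem:induced}
Let $G$ be a bipartite graph with a perfect matching of size $N$. Then there
is an integer $m\ge0$ such that $G$ has an induced matching of size $N-2m$ and
\[
\ch(G)\le N-\gamma\Phi(m).
\]
\end{lemma}

\begin{proof}
Let $\{a_ib_i:i\in I\}$ be the perfect matching. Define a digraph $\Gamma$ on
$I$, with an arc $i\to j$ when $i\ne j$ and $a_ib_j$ is an edge. For
$J\subseteq I$, let $G_J$ be the subgraph induced by $\{a_i,b_i:i\in J\}$. Let
$m(J)$ be the largest number of pairwise vertex-disjoint arcs in $\Gamma[J]$,
and set
\[
\delta(J)=|J|-\ch(G_J).
\]
By~\eqref{eq:matching}, $\delta(J)\ge0$. The indices missed by a largest
family of disjoint arcs span no arc, so they give an induced matching of size
$N-2m(I)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\delta(J)\ge\gamma\Phi(m(J))\quad\text{for all }J\subseteq I.
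\end{equation}

Adding one double star for each new index shows that
$\delta(J)\le\delta(J')$ when $J\subseteq J'$. If $J_1$ and $J_2$ are disjoint
and no arc joins them, then
$\delta(J_1\cup J_2)\ge\delta(J_1)+\delta(J_2)$. If $i\to j$ is an arc, then
$G_{\{i,j\}}$ is a chain graph. Hence $\delta(J)\ge1$ whenever $m(J)\ge1$.

\medskip
\noindent\textbf{Claim 1.}\quad
Let $U$ and $W$ be disjoint subsets of $J$ with no arc from $U$ to $W$. Then
$\Gamma[J]$ has at most $\delta(J)$ vertex-disjoint directed paths from $W$
to $U$.

\begin{proof}
Suppose there are $r$ such paths. For each path $i_0\to\dots\to i_\ell$,
replace the matching edges $a_{i_0}b_{i_0},\dots,a_{i_\ell}b_{i_\ell}$ by
$a_{i_0}b_{i_1},\dots,a_{i_{\ell-1}}b_{i_\ell}$. This gives a matching of size
$|J|-r$ in $G_J$. Every unmatched vertex has the form $a_u$ with $u\in U$ or
$b_w$ with $w\in W$, so the matching is maximal. Now
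apply~\eqref{eq:matching}.
\end{proof}

Suppose that~\eqref{eq:goal} fails, and let $J$ be a smallest counterexample.
Write $m=m(J)$ and $k=\delta(J)$. Then $m\ge1$, so $k\ge1$. Since $\delta$ is
monotone, $J$ is the vertex set of a family $\mathcal F$ of $m$ disjoint arcs.
In particular, $|J|=2m$.

\medskip
\noindent\textbf{Claim 2.}\quad
The graph $G_J$ has no hole of size $12k$.

\begin{proof}
Suppose that $\{a_u:u\in U\}$ and $\{b_w:w\in W\}$ form such a hole. Then $U$
and $W$ are disjoint, and there is no arc from $U$ to $W$. By Claim~1 and
Menger's theorem, some $T_1\subseteq J$ with $|T_1|\le k$ meets every directed
path from $W$ to $U$ in $\Gamma[J]$. Let $R$ be the set of vertices reachable
from $W-T_1$ in $\Gamma[J-T_1]$, and let $R'=J-(R\cup T_1)$. Then
$W-T_1\subseteq R$ and $U-T_1\subseteq R'$, and there is no arc from $R$
to $R'$.

By Claim~1 again, there are at most $k$ disjoint arcs from $R'$ to $R$. By
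K\H{o}nig's theorem, some set $T_2$ with $|T_2|\le k$ meets all arcs from $R'$
to $R$. Set $J_1=R-T_2$ and $J_2=R'-T_2$. No arc joins these two sets, and
each has at least $10k$ elements.

At most $2k$ arcs of $\mathcal F$ meet $T_1\cup T_2$, and each of the others
lies within $J_1$ or within $J_2$. Let $m_i$ be the number lying within $J_i$.
Then
\[
m\le m_1+m_2+2k\qquad\text{and}\qquad 2m_i\ge|J_i|-2k\ge8k.
\]
We may assume that $m_1\le m_2$. Then $m\le m_2+\frac32m_1$, and concavity
gives
\[
m^{2/3}\le m_2^{2/3}+m_2^{-1/3}m_1\le m_2^{2/3}+m_1^{2/3}.
\]
Since $\Phi(m_i)\ge(m_i/m)^{2/3}\Phi(m)$, it follows that
$\Phi(m_1)+\Phi(m_2)\ge\Phi(m)$. The minimality of $J$ now yields
\[
k\ge\delta(J_1)+\delta(J_2)\ge\gamma\Phi(m_1)+\gamma\Phi(m_2)\ge\gamma\Phi(m),
\]
contrary to the choice of $J$.
\end{proof}

If $2m<N_0$, then $k\ge1\ge\gamma\Phi(m)$, a contradiction. Otherwise,
Lemma~\ref{lem:absorb} gives an absorbable pair in $G_J$ of size
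$s\ge\sqrt{2m}\log(2m)/400$. By Claim~2 and Lemma~\ref{lem:save}, we have
$k\ge s-12k$. Therefore
\[
k\ge\frac s{13}\ge\frac{\sqrt m\log(2m)}{5200}\ge\gamma\Phi(m).
\]
This is again a contradiction, and~\eqref{eq:goal} follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We recall the statement to be proved.

\medskip
\noindent\textbf{Theorem.}\quad
\textit{There is an absolute constant $K$ such that for all integers $c\ge2$
and $n\ge1$, every poset $P$ with $|P|\le2n+1$ and $\dim(P)\ge n-c$ satisfies
$\se(P)\ge n-Kc^2/\log^2c$.}

\begin{proof}
We first pass to a bipartite subposet. This step follows~\cite{BHPT}.

Let $A$ be a maximum antichain. By Theorem~\ref{thm:known}(1), $|A|\ge n-c$.
Let $X$ and $Y$ be maximum antichains in $D(A)$ and $U(A)$, respectively;
either may be empty. Replacing $P$ by its dual if necessary, assume that
$|X|\le|Y|$. The set $A\cup D(A)$ is a down set whose maximal elements are the
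points of $A$. So parts~(3) and~(4) of Theorem~\ref{thm:known} give
\[
n-c\le\dim(P)\le2+|X|+|Y|.
\]
Let $P_0=A\cup X\cup Y$ and $r=|P|-|P_0|$. Then
\[
r\le(2n+1)-(n-c)-(n-c-2)=2c+3.
\]
Part~(5) gives $\dim(P_0)\le2+|Y|+|X|/3$, an inequality which also holds when
$P_0$ is an antichain. Using part~(2) and
$r+|Y|=|P|-|A|-|X|\le n+c+1-|X|$, we obtain
\[
n-c\le r+2+|Y|+|X|/3\le n+c+3-2|X|/3.
\]
Hence $|X|\le3c+4$. The bipartite poset $Q=A\cup Y$ thus omits at most $5c+7$
points of $P$, so $\dim(Q)\ge n-6c-7$. By Proposition~\ref{pro:translate}, its
graph $G$ satisfies
\[
\ch(G)\ge n-6c-9.
\]

Next, take a maximum matching of $G$, and let $N$ be its size.
By~\eqref{eq:matching}, we have $N\ge n-6c-9$. Let $G'$ be the subgraph
induced by the matched vertices. It is obtained by deleting at most $2n+1-2N$
vertices, so
\begin{align*}
N-\ch(G')&\le N-(n-6c-9)+(2n+1-2N)\\
&=(n-N)+6c+10\le12c+19\le22c.
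\end{align*}
By Lemma~\ref{lem:induced}, $G'$ has an induced matching of size $N-2m$, where
$\gamma\Phi(m)\le22c$. If $m\ge c$, then $\Phi(m)\ge\sqrt m\log c$. In all
cases, therefore,
\[
m\le\max\left\{c,\ \Bigl(\frac{22c}{\gamma\log c}\Bigr)^2\right\}.
\]
Proposition~\ref{pro:translate} gives $\se(P)\ge N-2m$, this being trivial
when $N-2m\le1$. Hence
\[
\se(P)\ge n-6c-9-2m.
\]
Since $c\le c^2/\log^2c$ for $c\ge2$, the theorem follows.
\end{proof}

\section{A Lower Bound from Ramsey Numbers}\label{sec:ramsey}

The construction below generalizes the projective plane example
of~\cite{BHPT}, including its padding by a large standard example. The fact
that dimension is governed by maximal matchings when there is no $4$-cycle is
recorded in~\cite{BHKPTW}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Set $N=b(2,c+1)-1$. Let $H$ be a bipartite graph with $N$ vertices on each
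side, no $4$-cycle and no hole of size $c+1$. For $n\ge N$, obtain $G$ from
$H$ by adding $n-N$ isolated edges. Let $P$ be the bipartite poset whose graph
is $G$.

Consider a chain subgraph of $G$ with at least one edge. In it, let $a\in A$
have the largest neighborhood, and let $b$ belong to the smallest non-empty
neighborhood of a vertex of $A$. Then $ab$ is an edge. For every edge $xy$ of
the subgraph, $xb$ and $ay$ are edges too. Since $G$ has no $4$-cycle, we must
have $x=a$ or $y=b$.

Consequently, there is a set of at most $\ch(G)$ edges whose ends meet every
edge of $G$. This set contains all $n-N$ isolated edges. It also contains at
least $N-c$ edges of $H$, since otherwise the vertices of $H$ that it misses
would contain a hole of size $c+1$. Thus $\dim(P)\ge\ch(G)\ge n-c$.

An induced matching of size $2c+2$ contains a hole of size $c+1$: take the
ends in $A$ of half of its edges, and the ends in $B$ of the other half. So
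induced matchings in $H$ have at most $2c+1$ edges. By
Proposition~\ref{pro:translate},
\[
\se(P)\le n-N+2c+1=n-b(2,c+1)+2c+2.\qedhere
\]
\end{proof}

\section{Closing Remarks}\label{sec:close}

We have not determined the exponent of $f$, which still lies between $3/2$ and
$2$. Theorem~\ref{thm:ramsey}, combined with~\cite{BB}, gives another proof of
the lower exponent $3/2$. It also shows what further progress from above would
entail. A bound $f(c)=o(c^2/\log^2c)$ would improve the 2001 estimate of Caro
and Rousseau. A bound $f(c)=O(c^{2-\epsilon})$ would give
$b(2,t)=O(t^{2-\epsilon})$. This is the bipartite analogue of Erd\H{o}s's
conjecture that $r(C_4,K_t)=O(t^{2-\epsilon})$ for some $\epsilon>0$, which is
open~\cite{CF}. On the other hand, if the Caro--Rousseau bound has the correct
order, then $f(c)=\Theta(c^2/\log^2c)$.

It is natural to ask for a converse to Theorem~\ref{thm:ramsey}: is
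$f(c)\le b(2,c)\,c^{o(1)}$? In the proof of Lemma~\ref{lem:absorb}, only the
$C_4$-free graph $H$ holds $s$ down to order $\sqrt N\log N$. The estimates
for heavy vertices and for conflicts have a power of $N$ to spare. However,
the bound on conflicts uses the randomness of $X_0$ and $Y_0$, and we do not
know how to work with an arbitrary large hole of $H$ in their place.

\begin{thebibliography}{99}

\bibitem{BB} D.~Bal and P.~Bennett, The bipartite $K_{2,2}$-free process and
bipartite Ramsey number $b(2,t)$, \textit{Electron. J. Combin.} \textbf{27}(4)
(2020), P4.23.

\bibitem{BHKPTW} C.~Bir\'o, P.~Hamburger, H.~A.~Kierstead, A.~P\'or,
W.~T.~Trotter and R.~Wang, Random bipartite posets and extremal problems,
\textit{Acta Math. Hungar.} \textbf{161} (2020), 618--646; arXiv:2003.07935.

\bibitem{BHPT} C.~Bir\'o, P.~Hamburger, A.~P\'or and W.~T.~Trotter, Forcing
posets with large dimension to contain large standard examples,
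\textit{Graphs Combin.} \textbf{32} (2016), 861--880; arXiv:1402.5113.

\bibitem{BT} K.~P.~Bogart and W.~T.~Trotter, Maximal dimensional partially
ordered sets II, \textit{Discrete Math.} \textbf{5} (1973), 33--43.

\bibitem{CF} S.~Cambie and A.~Freschi, A general bound on $R(C_k,H)$,
arXiv:2606.11174 (2026), Section~3.

\bibitem{CR} Y.~Caro and C.~Rousseau, Asymptotic bounds for bipartite Ramsey
numbers, \textit{Electron. J. Combin.} \textbf{8}(1) (2001), R17.

\bibitem{Di} R.~P.~Dilworth, A decomposition theorem for partially ordered
sets, \textit{Ann. of Math.} \textbf{51} (1950), 161--166.

\bibitem{DM} B.~Dushnik and E.~W.~Miller, Partially ordered sets,
\textit{Amer. J. Math.} \textbf{63} (1941), 600--610.

\bibitem{Hi} T.~Hiraguchi, On the dimension of orders, \textit{Sci. Rep.
Kanazawa Univ.} \textbf{4} (1955), 1--20.

\bibitem{HMT} J.~Hodor, P.~Micek and W.~T.~Trotter, On dimension of posets
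excluding a standard example, arXiv:2610.24774 (2026).

\bibitem{Ki} R.~J.~Kimble, \textit{Extremal Problems in Dimension Theory for
Partially Ordered Sets}, Ph.D. thesis, MIT, 1973.

\bibitem{Tr} W.~T.~Trotter, Inequalities in dimension theory for posets,
\textit{Proc. Amer. Math. Soc.} \textbf{47} (1975), 311--316.

\bibitem{TW} W.~T.~Trotter and R.~Wang, Dimension and matchings in
comparability and incomparability graphs, \textit{Order} \textbf{33} (2016),
101--119.

\bibitem{Ya} M.~Yannakakis, The complexity of the partial order dimension
problem, \textit{SIAM J. Algebraic Discrete Methods} \textbf{3} (1982),
351--358.

\end{thebibliography}

\end{document}
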